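\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\ostar}{\mathcal{O}^*}
\newcommand{\states}{\mathcal{S}}
\newcommand{\TP}{\textnormal{\textsc{Triangle Packing}}}
\newcommand{\PT}{\textnormal{\textsc{Partition Into Triangles}}}

\title{A Short Proof of the Tight Bound for Triangle Packing\\
Parameterized by Cutwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cutwidth measures how few edges need to cross any gap when the vertices of a
graph are placed on a line. Bojikian, Chekan, and Kratsch~[ESA 2025] proved
that \TP{} and \PT{} can be solved in time $3^{k/3}n^{\bigoh(1)}$ given a
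linear arrangement of width $k$, and that the base $\sqrt[3]{3}$ is optimal
under SETH. Their running-time analysis uses a long case distinction on the
components of a cut, followed by a second argument for the steps between
consecutive cuts.

We give a short proof of both bounds. For the algorithm, a greedy rule orders
the vertices, and one counting lemma bounds the number of dynamic-programming
states at every step. The lemma charges states to edges locally and never
considers connected components. For the lower bound, each variable is
represented by just the square of a path, and constraints are attached to it
directly.
\end{abstract}

\section{Introduction}

Many $\mathsf{NP}$-hard graph problems can be solved in time
$c^k n^{\bigoh(1)}$, written $\ostar(c^k)$, when the input comes with a
decomposition of width $k$. Under the Strong Exponential Time Hypothesis
(SETH) one can often identify the best constant $c$. For treewidth, Lokshtanov
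et al.~\cite{LMS} did so for several classical problems. In particular, the
constant is $2$ for \TP{} and for its special case \PT.

Cutwidth counts edges in a cut where treewidth counts vertices in a separator,
and it can lead to smaller constants. Van Heck~\cite{Heck} placed the constant
for \PT{} between $\sqrt2$ and $\sqrt[4]{8}$. Bojikian, Chekan, and
Kratsch~\cite{BCK} then showed that it equals $\sqrt[3]{3}$ for both triangle
problems. This is the main technical result of their paper, and we know of no
other proof of it. We reprove it in full: Theorem~\ref{thm:ub} is the
algorithm and Theorem~\ref{thm:lb} is the lower bound. The only external
result we use is a standard lower bound for constraint satisfaction, which is
also the starting point of the reduction in~\cite{BCK}. We do not treat their
separate results on \textsc{Hamiltonian Cycle}, \textsc{Max Cut}, and
\textsc{Induced Matching}.

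\paragraph{Technical contribution}
We keep the dynamic program of~\cite{BCK}. It \emph{forgets} vertices one at a
time and records which of the remaining vertices are already used. The
difficulty is to find an order in which few such states arise. We also keep
their idea of forgetting a vertex on the left of the current cut when a
condition on its neighbors across the cut is met.

The analysis in~\cite{BCK} has two parts. At each cut, it splits the cut graph
into connected pieces and bounds their states by examining cycles, leaves, and
a contracted tree. Between two cuts, it assigns vertices to the pieces of the
previous cut, marks the pieces that change, and bounds marked and unmarked
pieces separately.

Our proof rests on one distinction. A vertex on the right of the cut is
\emph{light} if it has exactly one forgotten neighbor and \emph{heavy} if it
has more. Our forgetting rule is that of~\cite{BCK} with ``light'' in place of
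``introduced''. Once we fix the set $A$ of used, unforgotten vertices on the
left, the right side falls apart into the light neighbors of $A$ and into
groups with at most as many states as edges. The base $\sqrt[3]{3}$ then comes
from the inequality $s\le 3^{s/3}$, familiar from the Moon--Moser
bound~\cite{MM}, and the sum over $A$ factorizes (Lemma~\ref{lem:count}). A
priority rule ensures that this same count applies between cuts, after two
vertices are set aside (Lemma~\ref{lem:step}). These two lemmas replace both
parts of the earlier analysis. The price is a factor $n^4$ in our bound on the
number of states, which does not affect the theorem.

Our lower bound streamlines the reduction of~\cite{BCK} using known
ingredients. Their connection gadget is the square of a path on eight
vertices, and its three-edge cuts are the \emph{$Z$-cuts} that they identified
as the source of hardness. We use one long squared path per variable, so their
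path gadgets and the argument that propagates states through them are no
longer needed. Constraints are attached by the equality gadget of Esmer et
al.~\cite{EFMR}. As in~\cite{BCK,LMS}, leftover vertices are absorbed by
cliques.

\paragraph{Related Work}
Tight bounds relative to cutwidth are also known for \textsc{Independent Set}
and \textsc{Dominating Set}~\cite{GJKM}, for \textsc{Chromatic
Number}~\cite{JN}, and for several connectivity problems~\cite{BCHK}. Packing
triangles or larger cliques has been studied relative to hub size~\cite{EFMR},
treewidth~\cite{EM}, and clique-width~\cite{BK}.

\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:ub} contains the
algorithm and Section~\ref{sec:lb} the lower bound.
Section~\ref{sec:conclusion} closes with a remark and a question.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. Graphs are finite and simple. In a graph
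$G=(V,E)$, the set of neighbors of $v$ is $N(v)$, and
$N(A)=\bigcup_{v\in A}N(v)$. For disjoint $A,B\subseteq V$, the number of
edges between $A$ and $B$ is $e(A,B)$. Throughout, $\alpha=\sqrt[3]{3}$. We
have $\sqrt2\le\alpha$, since $8\le9$, and
\begin{equation}\label{eq:s}
  s\le\alpha^s\qquad\text{for every positive integer }s.
\end{equation}
This is clear for $s\le3$, and it follows for larger $s$ by induction because
$4/3\le\alpha$.

SETH~\cite{IP} asserts that for every $\varepsilon>0$ there is a $d$ such that
$d$-SAT on $n$ variables has no $\ostar((2-\varepsilon)^n)$ algorithm. An
instance of \emph{$d$-CSP-$3$} consists of $n$ variables with domain
$\{0,1,2\}$ and of constraints $C_1,\dots,C_m$. Each constraint names at most
$d$ variables and lists the allowed assignments to them. The question is
whether some assignment to all variables is allowed by every constraint.

\begin{theorem}[{Lampis~\cite[Theorem 2]{Lampis}, for domain size three}]
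\label{thm:csp}
Assuming SETH, for every $\varepsilon>0$ there is a $d$ such that $d$-CSP-$3$
cannot be solved in time $\ostar((3-\varepsilon)^n)$.
\end{theorem}

\paragraph{Cutwidth}
A \emph{linear arrangement} of $G$ is an ordering $v_1,\dots,v_n$ of $V$. For
$0\le i\le n$, its $i$th \emph{cut} has the left side $V_i=\{v_1,\dots,v_i\}$
and the right side $R_i=V\setminus V_i$. We also set $R_{n+1}=\emptyset$, and
we write $\deg_i(x)=|N(x)\cap R_i|$. The \emph{width} of the arrangement is
$\max_i e(V_i,R_i)$. The \emph{cutwidth} of $G$ is the least width of a linear
arrangement of $G$.

\section{Triangle Packing}

A \emph{triangle} is a set of three pairwise adjacent vertices. A
\emph{packing} $T$ is a set of pairwise disjoint triangles, and $V(T)$ is the
set of vertices it covers. Given $G$ and an integer $b$, \TP{} asks for a
packing with $b$ triangles. Given $G$, \PT{} asks for a packing that covers
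all vertices. The latter is a special case of the former, so the two theorems
of this section hold for both problems.

\subsection{Upper Bound}\label{sec:ub}

\begin{theorem}\label{thm:ub}
Given a graph $G$ and a linear arrangement of $G$ of width at most $k$, \TP{}
can be solved deterministically in time $\ostar(\sqrt[3]{3}^{\,k})$.
\end{theorem}

Fix the graph $G=(V,E)$ and the arrangement $v_1,\dots,v_n$.

\subsubsection*{Algorithm over a forgetting order}

\begin{definition}
For $F\subseteq V$, an \emph{$F$-packing} is a packing $T$ in which every
triangle meets $F$. Its \emph{state} is $V(T)\setminus F$. The set of states
of all $F$-packings is denoted by $\states(F)$.
\end{definition}

The next lemma is the dynamic program of~\cite{BCK}, phrased without bags.

\begin{lemma}\label{lem:dp}
Given an ordering $x_1,\dots,x_n$ of $V$ with prefixes
$F_j=\{x_1,\dots,x_j\}$, the maximum size of a packing can be computed in time
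$\ostar(\max_j|\states(F_j)|)$.
\end{lemma}

\begin{proof}
For $j=0,\dots,n$ we list the pairs $(S,t)$ where $S\in\states(F_j)$ and $t$
is the maximum size of an $F_j$-packing with state $S$. The first list
consists of $(\emptyset,0)$. The $F_j$-packings are exactly the
$F_{j-1}$-packings $T$, each possibly extended by one triangle that contains
$x_j$ and avoids $F_{j-1}\cup V(T)$. So from each pair $(S,t)$ in list $j-1$
we generate $(S\setminus\{x_j\},t)$, and also
$((S\cup\Delta)\setminus\{x_j\},t+1)$ for every triangle $\Delta\ni x_j$ that
avoids $F_{j-1}\cup S$. Sorting these pairs and keeping the best value for
each state gives list $j$. The last list has a single pair, whose value is the
answer.
\end{proof}

\subsubsection*{From linear arrangement to forgetting order}

\begin{definition}
Let $F\subseteq V$. A vertex outside $F$ is \emph{$F$-light} if it has exactly
one neighbor in $F$, and \emph{$F$-heavy} if it has at least two. For
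$R\subseteq V\setminus F$, the pair $(F,R)$ is \emph{tame} if the following
holds for every $F$-light $w\in R$: the neighbor of $w$ in $F$ has at most one
neighbor in $R\setminus\{w\}$, and this vertex, if it exists, is $F$-heavy. We
then call it the \emph{parent} of $w$.
\end{definition}

Being light or heavy does not depend on $R$. Hence a tame pair stays tame when
$R$ shrinks.

An unforgotten vertex $y$ on the left contributes more states if it has more
light neighbors, and it then needs more cut edges to pay for them. For
$P\subseteq V$ and $p=|N(y)\cap P|$, we define the \emph{demand} of $y$ as
\[
  \delta(y,P)=
  \begin{cases}
    p+2 & \text{if } p\le1,\\
    p+1 & \text{if } p\ge2.
  \end{cases}
\]
Its values for $p=0,1,2,3,\dots$ are $2,3,3,4,\dots$, so it is monotone in
$P$. It is chosen so that
\begin{equation}\label{eq:demand}
  1+\sqrt2^{\,p}\le\alpha^{\delta(y,P)}.
\end{equation}
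Indeed, for $p=0$ and $p=1$ this reads $2\le\alpha^2$ and $1+\sqrt2\le3$, and
for $p\ge2$ we have $1+\sqrt2^{\,p}\le3\sqrt2^{\,p-2}\le\alpha^{p+1}$.

\begin{definition}[Forgetting order]\label{def:order}
Start with $F=\emptyset$ and perform rounds $i=1,\dots,n$. During round $i$,
let $P$ always denote the current set of $F$-light vertices in $R_{i+1}$. Call
a vertex $x\in V_i\setminus F$
\[
  \text{\emph{ripe} if }\ \delta(x,P)>\deg_{i+1}(x),
  \qquad
  \text{\emph{urgent} if }\ \delta(x,P)>\deg_i(x).
\]
Every urgent vertex is ripe. A \emph{step} picks a ripe vertex, an urgent one
if possible, and \emph{forgets} it, that is, adds it to $F$. The round repeats
such steps until no vertex is ripe.
\end{definition}

During round $i$ we have $F\subseteq V_i$. In round $n$ every remaining vertex
is ripe, because $R_{n+1}=\emptyset$. Thus the procedure orders all of $V$,
and it runs in polynomial time.

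\begin{lemma}\label{lem:step}
Consider a step of round $i$ that forgets $x$. Let $F$ and $P$ be the sets
before the step, let $F'=F\cup\{x\}$, and let
$W=(N(x)\cap R_{i+1})\setminus N(F)$. Then:
\begin{enumerate}
  \item[(a)] the set of $F'$-light vertices in $R_{i+1}$ is
    $(P\setminus N(x))\cup W$, and $|W|\le1$;
  \item[(b)] the pair $(F',R_{i+1})$ is tame;
  \item[(c)] $\delta(y,P\setminus N(x))\le\deg_i(y)$ for all
    $y\in V_i\setminus F'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction over all steps of the procedure.

(a) The first statement is immediate from the definition of light vertices.
Suppose that $W\neq\emptyset$, and let $p=|N(x)\cap P|$. Since $x$ is ripe,
\[
  p+1\le p+|W|\le\deg_{i+1}(x)<\delta(x,P)\le p+2.
\]
Hence $|W|=1$, $\deg_{i+1}(x)=p+1$, and $\delta(x,P)=p+2$. The last equality
means that $p\le1$.

(b) The pair $(F,R_{i+1})$ is tame: either $F=\emptyset$, or this follows from
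(b) for the previous step, as right sides only shrink. A vertex of
$P\setminus N(x)$ keeps its forgotten neighbor, and its parent, if any, stays
heavy. If $W=\{w\}$, then the forgotten neighbor of $w$ is $x$. By the proof
of (a), $x$ has at most one other neighbor in $R_{i+1}$, and that neighbor
lies in $P$. It is therefore $F'$-heavy.

(c) If no vertex other than $x$ is urgent before the step, then (c) holds by
monotonicity of $\delta$. So assume that another vertex is urgent. Then $x$ is
urgent too, by the way it was picked.

At the start of round $i$, only $v_i$ can be urgent. Indeed, when round $i-1$
ended, each $y\in V_{i-1}\setminus F$ had demand at most $\deg_i(y)$, and
passing to round $i$ can only shrink $P$. Since we have two urgent vertices,
there was a previous step in round $i$. Let $x_0,P_0,W_0$ belong to that step,
and put $P^*=P_0\setminus N(x_0)$. By (a) and (c) for that step,
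\[
  P=P^*\cup W_0,\qquad |W_0|\le1,\qquad
  \delta(y,P^*)\le\deg_i(y)\ \text{ for all }y\in V_i\setminus F.
\]
In particular $\delta(x,P^*)\le\deg_i(x)<\delta(x,P)$, so $W_0$ consists of a
neighbor of $x$. Thus $P\setminus N(x)\subseteq P^*$, and (c) follows by
monotonicity.
\end{proof}

\subsubsection*{Bounding the number of states}

\begin{lemma}\label{lem:count}
Let $V$ be the disjoint union of $F$, $U$, $R$, and $D$. Suppose that $(F,R)$
is tame, and let $P$ be the set of $F$-light vertices in $R$. Then
\[
  |\states(F)|\le n^{2|D|}\cdot\alpha^{\,e(F,R)+\sum_{y\in U}\delta(y,P)}.
\]
\end{lemma}

\begin{proof}
An $F$-packing consists of an $F$-packing that avoids $D$ and of at most one
triangle through each vertex of $D$. There are at most $n^{2|D|}$ choices for
these triangles. It therefore remains to count the states of $F$-packings that
avoid $D$.

Fix $A\subseteq U$, and consider such a packing whose state $S$ satisfies
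$S\cap U=A$. Let $w\in P\setminus N(A)$ be covered. The triangle of $w$ meets
$F$, so it contains the unique neighbor of $w$ in $F$. Its third vertex is not
in $F$ or $D$. It is not in $U$ either, since it would then be a neighbor of
$w$ in $A$. So it lies in $R$, and it is the parent of $w$. We now go through
the vertices of $R$.
\begin{itemize}
  \item For each $F$-heavy $h\in R$, let $Y_h$ consist of $h$ and the vertices
    of $P\setminus N(A)$ with parent $h$. These sets are pairwise disjoint. As
    $h$ lies in at most one triangle of the packing, $S\cap Y_h$ is
    $\emptyset$, $\{h\}$, or $\{h,w\}$ for some $w\in Y_h\setminus\{h\}$. By
    the heaviness of $h$ and by~\eqref{eq:s}, the number of options is at most
    \[
      |Y_h|+1\le e(F,Y_h)\le\alpha^{e(F,Y_h)}.
    \]
  \item Each vertex of $P\cap N(A)$ has one edge to $F$ and gives at most
    $2\le\sqrt2\,\alpha$ options.
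  \item Every other vertex of $R$ has no neighbor in $F$, or it lies in
    $P\setminus N(A)$ and has no parent. In both cases it is not covered.
\end{itemize}
Hence there are at most $\alpha^{e(F,R)}\sqrt2^{\,|P\cap N(A)|}$ such states
$S$. We use $|P\cap N(A)|\le\sum_{y\in A}|N(y)\cap P|$ and sum over $A$. The
total is at most
\[
  \alpha^{e(F,R)}\sum_{A\subseteq U}\prod_{y\in A}\sqrt2^{\,|N(y)\cap P|}
  =\alpha^{e(F,R)}\prod_{y\in U}\Bigl(1+\sqrt2^{\,|N(y)\cap P|}\Bigr),
\]
and~\eqref{eq:demand} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
We run the algorithm of Lemma~\ref{lem:dp} on the order from
Definition~\ref{def:order}. Every nonempty prefix of this order is the set
$F'$ of a step in some round $i$. In the notation of Lemma~\ref{lem:step},
split $V\setminus F'$ into
\[
  U=V_i\setminus F',\qquad R=R_{i+1}\setminus W,\qquad
  D=(R_i\setminus R_{i+1})\cup W.
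\]
By (a), we have $|D|\le2$, and the set of $F'$-light vertices in $R$ is
$P\setminus N(x)$. By (b), the pair $(F',R)$ is tame. By (c),
\[
  e(F',R)+\sum_{y\in U}\delta(y,P\setminus N(x))
  \le e(F',R_i)+\sum_{y\in U}\deg_i(y)=e(V_i,R_i)\le k.
\]
So Lemma~\ref{lem:count} gives $|\states(F')|\le n^4\alpha^k$, and the
algorithm runs in time $\ostar(\alpha^k)$.
\end{proof}

\subsection{Lower Bound}\label{sec:lb}

\begin{theorem}\label{thm:lb}
Assuming SETH, for no $\varepsilon>0$ can \PT{} be solved in time
$\ostar((\sqrt[3]{3}-\varepsilon)^k)$ on graphs given with a linear
arrangement of width at most $k$.
\end{theorem}

Fix $d$, and let $I$ be an instance of $d$-CSP-$3$ with constraints
$C_1,\dots,C_m$. In this subsection $n$ is the number of variables, and we
identify the variables with $[n]$. We may assume $n\ge2$ and $m\ge1$.

\paragraph{Equality Gadget.}
The following gadget is due to Esmer et al.~\cite{EFMR}; we include its proof.
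Let $X=\{x_1,\dots,x_s\}$ be a vertex set, where $s$ is a positive multiple of
three. To attach a \emph{gadget} to $X$, add private vertices $a_t,b_t,c_t$
for $t\in[s]$, put $a_{s+1}=a_1$, and add the $7s$ edges of the triangles
\[
  \{x_t,a_t,b_t\}\ \ (t\in[s]),\qquad
  \{b_t,c_t,a_{t+1}\}\ \ (t\in[s]),\qquad
  \{c_{3t-2},c_{3t-1},c_{3t}\}\ \ (t\in[s/3]).
\]
Private vertices receive no further edges. The triangles of the first and
third kind together partition $X$ and the private vertices. If a packing
contains them, the gadget is \emph{on}. The triangles of the second kind
partition the private vertices alone. If a packing contains them, the gadget
is \emph{off}.

\begin{lemma}\label{lem:gadget}
In a partition into triangles, every gadget is on or off.
\end{lemma}

\begin{proof}
The four neighbors of a private vertex induce two disjoint edges, so this
vertex lies only in listed triangles. Therefore the partition induces a
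perfect matching of the cycle $a_1b_1a_2b_2\cdots a_sb_s$. There are two such
matchings. The edges $b_ta_{t+1}$ force all triangles of the second kind. The
edges $a_tb_t$ force all triangles of the first kind, and then the vertices
$c_t$ force those of the third kind.
\end{proof}

\paragraph{Construction.}
We build a graph $G$ in polynomial time as follows.
\begin{enumerate}
  \item For each $i\in[n]$, create a \emph{wire} $z^i_1,\dots,z^i_{3m+6}$ in
    which two vertices are adjacent if their lower indices differ by one or
    two. Its first four vertices form the set $K_i$, its last four form the
    set $K_{n+i}$, and the others are \emph{inner}. Its \emph{blocks} are the
    triangles
    \[
      B^i_{j,r}=\{z^i_{3j+r},\,z^i_{3j+r+1},\,z^i_{3j+r+2}\}
      \qquad(j\in[m],\ r\in\{0,1,2\}).
    \]
    These are exactly the triples of consecutive vertices that contain an
    inner vertex.
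  \item For each $h\in[2n-1]$, turn $K_h\cup K_{h+1}$ into a clique.
  \item For each $j\in[m]$, create a set $H_j$ of three new vertices. For each
    assignment $\sigma$ allowed by $C_j$, attach a gadget to
    $H_j\cup\bigcup_i B^i_{j,\sigma(i)}$, where $i$ ranges over the variables
    of $C_j$.
\end{enumerate}

\begin{lemma}\label{lem:complete}
If $I$ is satisfiable, then $G$ has a partition into triangles.
\end{lemma}

\begin{proof}
Let $\pi$ satisfy $I$. For each $j$, switch on the gadget for the restriction
of $\pi$ to the variables of $C_j$, switch off the other gadgets of $C_j$, and
take the triangle $B^i_{j,\pi(i)}$ for every variable $i$ not in $C_j$. This
packing covers everything except the first $2+\pi(i)$ and the last $4-\pi(i)$
vertices of each wire $i$. So $6n$ vertices remain, all in the sets $K_h$ and
at least two in each. List them by increasing $h$ and cut the list into
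consecutive triples. Each triple lies in some $K_h\cup K_{h+1}$ and is thus a
triangle.
\end{proof}

\begin{lemma}\label{lem:sound}
If $G$ has a partition into triangles, then $I$ is satisfiable.
\end{lemma}

\begin{proof}
Only the gadgets of $C_j$ can cover $H_j$. By Lemma~\ref{lem:gadget}, exactly
one of them is on; let $\sigma_j$ be its assignment. Fix $i\in[n]$. Call a
block of wire $i$ \emph{used} if it is a triangle of the partition, or if it
is $B^i_{j,\sigma_j(i)}$ for a constraint $C_j$ containing $i$.

Within the wire, the cliques add only the edges $z^i_1z^i_4$ and
$z^i_{3m+3}z^i_{3m+6}$, and neither forms a triangle with an inner vertex. So
a triangle through an inner vertex is a block or belongs to a gadget. It
follows that the used blocks cover all inner vertices, and they are pairwise
disjoint.

The blocks containing the inner vertex $z^i_{3j+2}$ are $B^i_{j,0}$,
$B^i_{j,1}$, and $B^i_{j,2}$. Hence exactly one of them, say $B^i_{j,r_j}$, is
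used. If $r_{j+1}<r_j$, then two used blocks overlap. If $r_{j+1}>r_j$, then
an inner vertex between them is uncovered. So all $r_j$ are equal, and we let
$\pi(i)$ be their common value. The resulting assignment $\pi$ extends every
$\sigma_j$ and therefore satisfies $I$.
\end{proof}

\begin{lemma}\label{lem:width}
A linear arrangement of $G$ of width at most $3n+k_0$ can be computed in
polynomial time, where $k_0$ depends only on $d$.
\end{lemma}

\begin{proof}
List $K_1,\dots,K_n$, then the \emph{columns} $\{z^1_t,\dots,z^n_t\}$ for
$t=5,\dots,3m+2$, and then $K_{n+1},\dots,K_{2n}$, keeping every wire in its
own order. Let $Q_j$ consist of $H_j$ and the private vertices of the gadgets
of $C_j$. Insert $Q_j$ directly after column $3j+2$.

A cut splits each wire into a prefix and a suffix, so at most $3n$ edges from
the first item of the construction cross it. It splits at most two of the
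cliques $K_h\cup K_{h+1}$, which have $28$ edges each. Every other edge is
incident with some $Q_j$, and there are at most $3^d\cdot7(3d+3)$ such edges
for each $j$. Their endpoints outside $Q_j$ are wire vertices with lower index
between $3j$ and $3j+4$. Thus these edges lie entirely after $Q_{j-1}$ (if
$j>1$) and before $Q_{j+1}$ (if $j<m$). Hence at most two values of $j$
contribute to any cut.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Suppose that \PT{} can be solved in time $\ostar(\beta^k)$ for some
$\beta<\alpha$; we may assume $\beta\ge1$. By
Lemmas~\ref{lem:complete}--\ref{lem:width}, for every fixed $d$ we can then
solve $d$-CSP-$3$ in time $\ostar(\beta^{3n+k_0})=\ostar((\beta^3)^n)$. Since
$\beta^3<3$ and $\beta$ does not depend on $d$, SETH fails by
Theorem~\ref{thm:csp}.
\end{proof}

\section{Conclusion and Future Work}\label{sec:conclusion}

The upper bound comes down to a combinatorial statement: a graph of cutwidth
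$k$ has a vertex order in which every prefix admits at most $n^4\,3^{k/3}$
states. No state is discarded along the way, so the same algorithm finds a
packing of maximum weight when triangles carry weights. The proof also shows
where the $Z$-cuts of~\cite{BCK} come from. Inequality~\eqref{eq:s} is tight
only for $s=3$, and a group $Y_h$ with three options and three edges to $F$ is
a heavy vertex with one light child. Those three edges form a path.

It would be interesting to determine the optimal base for packing cliques of
size $r\ge4$ relative to cutwidth. A natural first attempt is to classify the
vertices on the right of a cut by their number of forgotten neighbors, up to
$r-1$, and to look for a suitable demand function.

\end{document}
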